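\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\lra}{\leftrightarrow}
\DeclareMathOperator{\spn}{span}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newenvironment{claimproof}{\par\noindent\ignorespaces}{\hfill$\diamondsuit$\par\medskip}

\begin{document}

\title[Commutativity preservers in infinite dimensions]{An extension of \v{S}emrl's commutativity preserver theorem to infinite-dimensional spaces}
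\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B(X)$ be the algebra of bounded operators on a complex Banach space $X$. For $3\le\dim X<\infty$, \v{S}emrl described all continuous, not necessarily linear, bijections of $\B(X)$ that preserve commutativity in both directions. In infinite dimensions, Kuzma showed under the generalized continuum hypothesis that the commutativity relation determines the dimension of a Hilbert space.

We extend \v{S}emrl's description to every infinite-dimensional Hilbert space $H$. Each continuous bijection of $\B(H)$ that preserves commutativity in both directions is a linear or conjugate-linear automorphism or antiautomorphism, composed with a map that leaves all commutants unchanged. Continuity can be omitted if and only if $H$ is nonseparable. For arbitrary infinite-dimensional Banach spaces, and without continuity, we obtain the same description on all idempotents and all finite-rank operators. Hence the commuting graph of $\B(X)$ determines $X$ up to isomorphism, complex conjugation and, for reflexive $X$, duality.
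\end{abstract}

\maketitle

\section{Introduction}

A \emph{commutativity isomorphism} between associative algebras $\ca A$ and $\B$ is a bijection $\phi:\ca A\to\B$, not assumed to be additive, such that
$$ab=ba\iff\phi(a)\phi(b)=\phi(b)\phi(a),\qquad\text{for all }a,b\in\ca A.$$
Ring isomorphisms and antiisomorphisms have this property, and it is a classical problem to decide how far a general commutativity preserver can be from these. For linear maps the problem was solved by Watkins \cite{Watkins} for matrices, by Omladi\v{c} \cite{Omladic} for operators on Banach spaces, and by Bre\v{s}ar \cite{Bresar} for a wide class of prime algebras. See \cite{BEPV} for recent work on Banach algebras.

\smallskip

Once linearity is given up, further examples appear, since each element may be replaced by any other element with the same commutant. For continuous maps on the algebra $M_n$ of complex $n\times n$ matrices, nothing else can happen:

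\begin{theorem}[\cite{Semrl05}]\label{thm:Semrl}
Let $n\ge3$ and let $\phi:M_n\to M_n$ be a continuous commutativity isomorphism. Then
$$\phi(A)=T\,p_A(A)^{\dagger}\,T^{-1},\qquad A\in M_n,$$
where $T$ is invertible, $\dagger$ is the identity, transposition, entrywise conjugation or conjugate transposition, and $p_A$ is a polynomial such that $p_A(A)$ and $A$ have the same commutant.
\end{theorem}

\v{S}emrl later weakened the hypotheses of this result \cite{Semrl08}. A parallel line of work, begun by Petek and \v{S}emrl \cite{PetekSemrl}, requires in addition that spectra be preserved, and then concludes that the map is a Jordan homomorphism. It has been carried over to structural matrix algebras by Gogi\'c and Toma\v{s}evi\'c \cite{GT}, and to matrix groups by Chirvasitu, Gogi\'c and Toma\v{s}evi\'c \cite{CGT}.

Much less is known in infinite dimensions. The main tool of \cite{Semrl05}, a description of the orthogonality preserving bijections of the set of rank-one idempotents, is valid for Banach spaces. Moln\'ar and \v{S}emrl \cite{MolnarSemrl} described the commutativity preserving bijections of the self-adjoint operators on a separable Hilbert space. On the full algebra $\B(X)$, however, one first has to recognize the idempotents from commutativity alone. For matrices this rests on the fact that every maximal proper commutant is the commutant of an idempotent or of a square-zero matrix. Ambrozie, Bra\v{c}i\v{c}, Kuzma and M\"uller \cite{ABKM} constructed an operator for which this fails (Theorem \ref{thm:ABKM} below). The closest result known to us is due to Kuzma \cite{Kuzma}: under the generalized continuum hypothesis, Hilbert spaces $H$ and $K$ have the same dimension whenever there is a commutativity isomorphism $\B(H)\to\B(K)$.

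\smallskip

Our aim is to prove the counterpart of Theorem \ref{thm:Semrl} for all infinite-dimensional Hilbert spaces. The main result, Theorem \ref{thm:main}, says that for every continuous commutativity isomorphism $\phi$ defined on $\B(H)$ there is a linear or conjugate-linear isomorphism or antiisomorphism $\Theta$ such that
$$\phi(A)\text{ and }\Theta(A)\text{ have the same commutant, for all }A\in\B(H).$$
It also says that nonseparability of $H$ is necessary and sufficient for this to hold without continuity. No spectral hypothesis is made. On the way we prove a structure theorem for arbitrary commutativity isomorphisms $\B(X)\to\B(Y)$, where $X$ and $Y$ are infinite-dimensional Banach spaces (Theorem \ref{thm:Banach}). This extends Kuzma's theorem to Banach spaces and removes its set-theoretic hypothesis (Corollary \ref{cor:graph}).

The proof shares its use of corners and density with \cite{GT}. There the behaviour of a preserver at an off-diagonal position is determined by adjoining a third index and restricting to the resulting subalgebra of $M_3$. Rank-one elements and a density argument then do the rest. We place each idempotent of $\B(X)$ in a copy of the structural matrix algebra $\spn\{E_{11},E_{22},E_{33},E_{12}\}$. The third index allows commutativity to single out $E_{12}$. Since spectra are not available, we exploit this through the inner automorphisms of the image algebra, together with a computation of Herstein on Lie ideals \cite[Chapter 1]{Herstein}. The density of diagonalizable matrices is replaced by Voiculescu's theorem.

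\smallskip

Section \S\ref{sec:prelim} collects the notation and the known results that we need. Theorems \ref{thm:Banach} and \ref{thm:main} are stated and proved in Section \S\ref{sec:main}. In Section \S\ref{sec:examples} we show that the polynomials of Theorem \ref{thm:Semrl} no longer suffice in infinite dimensions, and we comment on the hypotheses.

\section{Notation and Preliminaries}\label{sec:prelim}

Throughout, $X$ and $Y$ are infinite-dimensional complex Banach spaces. Continuity refers to the norm topology.
\begin{itemize}
\item $X^*$ is the dual of $X$, and $A^*\in\B(X^*)$ is the Banach space adjoint of $A\in\B(X)$.
\item For $x\in X$ and $f\in X^*$, the operator $z\mapsto f(z)x$ is written $x\otimes f$. The set of rank-one idempotents is $\ca P(X):=\{x\otimes f:f(x)=1\}$.
\item As in \cite{GT}, $A\lra B$ stands for $AB=BA$, and $A\perp B$ for $AB=BA=0$. We put $[A,B]:=AB-BA$.
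\item $\ca S'$ is the commutant of a set $\ca S\subseteq\B(X)$, and $A':=\{A\}'$. Every commutant is a closed unital subalgebra, and $A''$ is commutative.
\item We write $A\sim B$ if $A'=B'$, or equivalently $A''=B''$. The equivalence classes of $\sim$ are simply called \emph{classes}.
\item The \emph{corner} of an idempotent $P$ is $\B_P:=P\B(X)P$. We call $P$ \emph{nontrivial} if $P\ne0,I$, and \emph{halving} if $PX$ is isomorphic to $(I-P)X$.
\end{itemize}

A commutativity isomorphism $\phi:\B(X)\to\B(Y)$ satisfies
\begin{equation}\label{eq:commutants}
\phi(\ca S')=\phi(\ca S)',\qquad\text{for all }\ca S\subseteq\B(X).
\end{equation}
Hence it maps the scalars onto the scalars, bicommutants onto bicommutants, and classes onto classes. We use this without further comment.

A map $\Theta:\B(X)\to\B(Y)$ is called \emph{spatial} if it has one of the forms
\begin{equation}\label{eq:spatial}
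\Theta(A)=TAT^{-1}\qquad\text{or}\qquad\Theta(A)=TA^*T^{-1}.
\end{equation}
Here $T$ is a bounded linear or conjugate-linear bijection. In the first case $T:X\to Y$, while in the second case $X$ is reflexive and $T:X^*\to Y$. A spatial map is a homeomorphism and a ring isomorphism or antiisomorphism. We say that $\phi:\B(X)\to\B(Y)$ is \emph{standard} if there is a spatial map $\Theta$ with
$$\phi(A)\sim\Theta(A),\qquad\text{for all }A\in\B(X).$$
Clearly every standard bijection is a commutativity isomorphism. Since the bicommutant of a matrix consists of the polynomials in it, this is the exact analogue of the form in Theorem~\ref{thm:Semrl}.

\smallskip

We shall quote the following three results.

\begin{theorem}[Fundamental theorem of projective geometry, see \cite{Faure}]\label{thm:FTPG}
Let $E$ and $F$ be complex vector spaces of dimension at least $3$. Suppose that a bijection between their sets of one-dimensional subspaces preserves, in both directions, the property that three of them lie in a two-dimensional subspace. Then it is induced by a bijection $E\to F$ which is semilinear with respect to some automorphism of $\C$.
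\end{theorem}

\begin{theorem}[{\cite{Voiculescu}, see also \cite[Section II.5]{Davidson}}]\label{thm:Voiculescu}
Let $H$ be a separable infinite-dimensional Hilbert space and let $\ca A\subseteq\B(H)$ be a separable $C^*$-algebra containing $I$. Let $\rho$ be a unital $*$-representation of $\ca A$ on a separable Hilbert space $H_\rho$ that annihilates the compact operators in $\ca A$. Then there are unitaries $U_n:H\to H\oplus H_\rho$ such that
$$\|U_n^{-1}(A\oplus\rho(A))U_n-A\|\to0,\qquad\text{for all }A\in\ca A.$$
\end{theorem}

\begin{theorem}[\cite{ABKM}]\label{thm:ABKM}
On a separable infinite-dimensional Hilbert space there is a nonscalar operator $A_0$ such that $B'=A_0'$ for every nonscalar $B\in A_0'$.
\end{theorem}

The first lemma records some elementary bicommutants.

\begin{lemma}\label{le:bicommutants}\phantom{x}
\begin{enumerate}[(a)]
\item Let $P\in\B(X)$ be an idempotent. If $C\in\B(X)$ commutes with all rank-one idempotents in $\B_P$, then $CP=PC=\lambda P$ for some $\lambda\in\C$.
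\item If $P_1,\ldots,P_k$ are mutually orthogonal idempotents with sum $I$, then $\{P_1,\ldots,P_k\}''=\spn\{P_1,\ldots,P_k\}$. In particular, $P''=\spn\{I,P\}$ for every idempotent $P$.
\item If $W\ne0$ and $W^2=0$, then $W''=\spn\{I,W\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) If $x\otimes f\in\ca P(X)\cap\B_P$, then $x$ and $f$ are eigenvectors of $C$ and $C^*$ with the same eigenvalue. Every nonzero $x\in PX$ occurs in such an idempotent, so $C$ is a scalar $\lambda$ on $PX$. Every nonzero $f=f\circ P$ also occurs, so $PC=\lambda P$.

(b) This follows from (a), because each $\B_{P_i}$ lies in $\{P_1,\ldots,P_k\}'$.

(c) Let $C\in W''$. The spaces $\ker W$ and $\ker W^*$ are nonzero, and $C$ commutes with $x\otimes f$ for all $x\in\ker W$ and $f\in\ker W^*$. Hence $C$ is a scalar on $\ker W\supseteq WX$. After subtracting this scalar we have $CW=WC=0$. For any $R\in\B(X)$ the operator $WR+RW$ commutes with $W$, and hence with $C$. This gives $CRW=WRC$. Choose $z\in X$ and $f\in X^*$ with $f(Wz)=1$. Taking $R=x\otimes f$ and evaluating at $z$, we get $Cx=f(Cz)Wx$ for all $x\in X$.
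\end{proof}

It follows from (b) that the class of a nontrivial idempotent $P$ contains exactly two idempotents, namely $P$ and $I-P$.

The next lemma goes back to Kakutani and Mackey \cite{KakutaniMackey} (see also \cite{FillmoreLongstaff}), and the one after it is due to \v{S}emrl \cite{Semrl05} when $X=Y$. We include the proofs, since we need both for two different spaces.

\begin{lemma}\label{le:KM}
Let $E$ and $F$ be infinite-dimensional complex Banach spaces. Let $S:E\to F$ be a semilinear bijection that maps each closed hyperplane onto a closed hyperplane. Then $S$ is a linear or conjugate-linear homeomorphism.
\end{lemma}
\begin{proof}
Let $\tau$ be the automorphism of $\C$ associated with $S$. For each $h\in E^*$, the linear functional $\tau\circ h\circ S^{-1}$ has closed kernel and is therefore bounded.

Suppose that $\tau$ is discontinuous. Being additive, it is then unbounded on every disc. Take linearly independent unit vectors $e_n\in F$ and put $v_n:=S^{-1}e_n$. Choose $h_n\in E^*$ with $\|h_n\|\le2^{-n}$, $h_n(v_n)\ne0$ and $h_n(v_j)=0$ for $j<n$. Then choose scalars $|c_n|\le1$ inductively so that
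$$\Big|\tau\Big(\sum_{j\le n}c_jh_j(v_n)\Big)\Big|\ge n.$$
For $h:=\sum_nc_nh_n$ we get $|\tau(h(S^{-1}e_n))|\ge n$ for all $n$, a contradiction.

Thus $\tau$ is the identity or complex conjugation. Now $S^{-1}$ is bounded by the uniform boundedness principle, and $S$ is bounded by the open mapping theorem.
\end{proof}

\begin{lemma}\label{le:orthogonality}
Every bijection $\xi:\ca P(X)\to\ca P(Y)$ that preserves $\perp$ in both directions is the restriction of a spatial map.
\end{lemma}
\begin{proof}
For $\ca S\subseteq\ca P(X)$, let $\ca S^\perp$ be the set of elements of $\ca P(X)$ orthogonal to all of $\ca S$. Let $P=x\otimes f$ and $Q=y\otimes g$ be distinct elements of $\ca P(X)$. Then $\{P,Q\}^\perp$ consists of the idempotents $z\otimes h$ with
$$z\in U:=\ker f\cap\ker g,\qquad h\in V:=\{k\in X^*:k(x)=k(y)=0\}.$$
Every $z\in U\setminus\spn\{x,y\}$ and every $h\in V\setminus\spn\{f,g\}$ occurs in such an idempotent. These sets span the infinite-dimensional spaces $U$ and $V$, respectively. Therefore
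\begin{equation}\label{eq:biperp}
\{P,Q\}^{\perp\perp}=\{u\otimes k\in\ca P(X):u\in\spn\{x,y\},\ k\in\spn\{f,g\}\}.
\end{equation}

Call $P$ and $Q$ \emph{adjacent} if they have the same range or the same kernel. In that case \eqref{eq:biperp} is an affine line, and it equals $\{P_1,Q_1\}^{\perp\perp}$ for any two of its distinct points $P_1,Q_1$. If $P$ and $Q$ are not adjacent, then \eqref{eq:biperp} contains some $Q_1=x\otimes k\ne P$, and $Q\notin\{P,Q_1\}^{\perp\perp}$. So adjacency can be expressed in terms of $\perp$, and $\xi$ preserves it in both directions.

An element adjacent to two distinct idempotents with a common range has that range too, and likewise for kernels. Hence the maximal sets of pairwise adjacent elements are
$$L_x:=\{x\otimes k:k(x)=1\}\quad(x\ne0),\qquad R_f:=\{u\otimes f:f(u)=1\}\quad(f\ne0).$$
Distinct sets of the same type are disjoint, while $L_x$ meets $R_f$ if and only if $f(x)\ne0$. Any two sets $L_x,L_y$ meet a common $R_f$, and each $R_f$ meets some $L_x$. It follows that $\xi$ either preserves the two types or interchanges them.

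In the first case let $E:=X$, and let $\ca H$ be the family of all closed hyperplanes of $X$. In the second case let $E:=X^*$, and let $\ca H$ be the family of hyperplanes $\{f:f(x)=0\}$, $x\ne0$. In either case $\xi$ induces a bijection from the one-dimensional subspaces of $E$ onto those of $Y$, and a bijection from $\ca H$ onto the closed hyperplanes of $Y$. Together they preserve incidence in both directions.

The span of two vectors of $E$ is the intersection of the members of $\ca H$ containing them, and the same holds for closed hyperplanes in $Y$. By Theorem \ref{thm:FTPG}, the first bijection is induced by a semilinear bijection $T:E\to Y$. By incidence, so is the second. Lemma \ref{le:KM}, applied to $T^{-1}$, shows that $T$ is a linear or conjugate-linear homeomorphism. Consequently $\ca H$ contains all closed hyperplanes of $E$, which in the second case means that $X$ is reflexive. Comparing ranges and kernels, we find that $\xi(P)=TPT^{-1}$ in the first case and $\xi(P)=TP^*T^{-1}$ in the second.
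\end{proof}

\section{Main result}\label{sec:main}

We start with the three-point algebra mentioned in the introduction. Let $P_1\in\B(X)$ be a nonzero idempotent such that $I-P_1$ has infinite rank. Choose a rank-one idempotent $P_3\in\B_{I-P_1}$ and put $P_2:=I-P_1-P_3$. Choose nonzero $x\in P_1X$ and nonzero $f\in X^*$ with $f=f\circ P_2$. Set
\begin{equation}\label{eq:T}
N:=x\otimes f,\qquad\ca T:=\spn\{P_1,P_2,P_3,N\}.
\end{equation}
Since $N=P_1NP_2$, the algebra $\ca T$ is a copy of $\spn\{E_{11},E_{22},E_{33},E_{12}\}\subseteq M_3$.

\begin{lemma}\label{le:three points}
With the notation of \eqref{eq:T}, the following statements hold.
\begin{enumerate}[(a)]
\item $\ca T''=\ca T$.
\item If $\sigma:\B(X)\to\B(X)$ is a commutativity isomorphism with $\sigma(\ca T)=\ca T$, then $\sigma(N)\sim N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose $h=h\circ P_1\in X^*$ and $y\in P_2X$ with $h(x)=f(y)=1$. Consider the idempotents
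$$Q_1:=P_1-x\otimes h,\qquad Q_2:=P_2-y\otimes f.$$
Both are orthogonal to $N$, so $\B_{Q_1}$, $\B_{Q_2}$ and $\B_{P_3}$ lie in $\ca T'$. Let $C\in\ca T''$. By Lemma \ref{le:bicommutants}(a), there are scalars $a,b,c$ with
$$CQ_1=Q_1C=aQ_1,\qquad CQ_2=Q_2C=bQ_2,\qquad CP_3=P_3C=cP_3.$$
In particular, $C$ leaves invariant the range $\spn\{x,y\}$ of $I-Q_1-Q_2-P_3$.

As $P_2$ has infinite rank, there is a nonzero $u\in Q_2X$. Then $u\otimes f\in\ca T'$, which gives $f\circ C=bf$. Thus $Cx=a_0x$ and $Cy=by+dx$ for some $a_0,d\in\C$. If $Q_1=0$, we may take $a=a_0$. Otherwise, choose a nonzero functional $g=g\circ Q_1$. Then $x\otimes g\in\ca T'$, which gives $a=a_0$. In both cases $C=aP_1+bP_2+cP_3+dN$.

\smallskip

(b) The centre of $\ca T$ is $\ca T\cap\ca T'=\spn\{I,P_3\}$, and $\sigma$ maps it onto itself. Let $A=aP_1+bP_2+cP_3+dN$ be a noncentral element of $\ca T$. We count the classes of nonscalar operators that meet $\ca T\cap A'$.
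\begin{itemize}
\item Suppose that $a\ne b$. Conjugation by a suitable $I+tN$ removes the term $dN$, so $\ca T\cap A'$ is conjugate to $\spn\{P_1,P_2,P_3\}$. The operators $P_1$, $P_2$, $P_3$ and $P_1+2P_2$ have distinct bicommutants by Lemma \ref{le:bicommutants}(b). So there are at least four classes.
\item Suppose that $a=b$, so that $d\ne0$. Then $\ca T\cap A'=\spn\{I,P_3,N\}$. Since $(\beta P_3+\gamma N)^2=\beta^2P_3$, we have
\begin{equation}\label{eq:mixed}
(\alpha I+\beta P_3+\gamma N)'=\{P_3,N\}',\qquad\text{whenever }\beta\gamma\ne0.
\end{equation}
So there are at most three classes, represented by $P_3$, $N$ and $P_3+N$.
\end{itemize}
The map $\sigma$ takes $\ca T\cap N'$ onto $\ca T\cap\sigma(N)'$ and respects classes. Hence $\sigma(N)$ is of the second kind, say $\sigma(N)=\alpha I+\beta P_3+\gamma N$ with $\gamma\ne0$. If $\beta\ne0$, then by \eqref{eq:mixed} the algebra $\sigma(N)''$ contains the inequivalent nonscalar operators $P_3$ and $N$. This is impossible, because all nonscalar elements of $N''=\spn\{I,N\}$ are equivalent. Therefore $\beta=0$ and $\sigma(N)\sim N$.
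\end{proof}

\begin{proposition}\label{prop:idempotents}
Let $\phi:\B(X)\to\B(Y)$ be a commutativity isomorphism. For every nontrivial idempotent $P\in\B(X)$ there is a nontrivial idempotent $\widetilde P\in\B(Y)$ with $\phi(P)\sim\widetilde P$.
\end{proposition}
\begin{proof}
As $P\sim I-P$, we may assume that $I-P$ has infinite rank. Form $N$ and $\ca T$ as in \eqref{eq:T} with $P_1=P$, and put
$$\ca A:=\phi(\ca T),\qquad\ca C:=\phi(N'')=\phi(N)''.$$
By Lemma \ref{le:three points}(a) and \eqref{eq:commutants}, $\ca A$ is a commutant, and hence a closed unital subalgebra of $\B(Y)$. By Lemma \ref{le:bicommutants}, it contains the closed commutative subalgebras $\ca C$ and $\phi(P)''$.

\begin{claim}\label{cl:Lie ideal}
$[A,C]\in\ca C$ for all $A\in\ca A$ and $C\in\ca C$.
\end{claim}
\begin{claimproof}
For $t\in\R$, let $\gamma_t$ be conjugation by $e^{tA}$ on $\B(Y)$. Since $e^{\pm tA}\in\ca A$, we have $\gamma_t(\ca A)=\ca A$. Thus $\sigma_t:=\phi^{-1}\circ\gamma_t\circ\phi$ is a commutativity isomorphism of $\B(X)$ with $\sigma_t(\ca T)=\ca T$. Lemma \ref{le:three points}(b) gives $\sigma_t(N'')=N''$, that is, $\gamma_t(\ca C)=\ca C$. It remains to differentiate $t\mapsto\gamma_t(C)$ at $t=0$.
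\end{claimproof}

\begin{claim}\label{cl:square zero}
$[A,C]^2=0$ for all $A\in\ca A$ and $C\in\ca C$.
\end{claim}
\begin{claimproof}
Put $W:=[A,C]$. By Claim \ref{cl:Lie ideal}, the operators $W$, $[A,W]$ and $[A^2,C]=[A,W]+2WA$ all belong to $\ca C$. Hence $WA\in\ca C$. As $\ca C$ is commutative, we get $0=[WA,C]=W[A,C]=W^2$.
\end{claimproof}

Since $P$ and $N$ do not commute, $W:=[\phi(P),\phi(N)]$ is a nonzero element of $\ca C$, and $W^2=0$. All nonscalar elements of $\ca C=\phi(\spn\{I,N\})$ are equivalent to $\phi(N)$. So $W\sim\phi(N)$, and Lemma \ref{le:bicommutants}(c) yields
$$\ca C=W''=\spn\{I,W\}.$$
The only square-zero elements of this algebra are the multiples of $W$. By Claims \ref{cl:Lie ideal} and \ref{cl:square zero}, there is therefore a linear functional $\chi$ on $\ca A$ with
$$[A,W]=\chi(A)W,\qquad\text{for all }A\in\ca A.$$

\begin{claim}\label{cl:kernel}
The kernel of $\chi$ on $\phi(P)''$ is $\C I$.
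\end{claim}
\begin{claimproof}
If $A\in\phi(P)''$ commutes with $W$, then it commutes with $\phi(N)$. Hence $\phi^{-1}(A)$ belongs to $\spn\{I,P\}\cap N'=\C I$.
\end{claimproof}

Thus $\phi(P)''$ is a two-dimensional unital algebra. It is spanned by $I$ and an operator $V\sim\phi(P)$ that is either a nontrivial idempotent or a nonzero square-zero operator. If $V^2=0$, then
$$0=[V,[V,[V,W]]]=\chi(V)^3W,$$
which contradicts Claim \ref{cl:kernel}. So $V$ is an idempotent.
\end{proof}

We can now describe commutativity isomorphisms on a large part of $\B(X)$, with no regularity assumption.

\begin{theorem}\label{thm:Banach}
Let $X$ and $Y$ be infinite-dimensional complex Banach spaces and let $\phi:\B(X)\to\B(Y)$ be a commutativity isomorphism. Then there is a spatial map $\Theta:\B(X)\to\B(Y)$ such that $\phi(A)\sim\Theta(A)$ whenever $A$ is an idempotent, has finite rank, or commutes with a halving idempotent.
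\end{theorem}
\begin{proof}
By Proposition \ref{prop:idempotents}, applied to $\phi$ and $\phi^{-1}$, the map $\phi$ induces a bijection between the classes of nontrivial idempotents in $\B(X)$ and those in $\B(Y)$. The first claim uses the method of counting classes from \cite{Semrl05}.

\begin{claim}\label{cl:rank one}
There is a spatial map $\Theta$ with $\phi(P)\sim\Theta(P)$ for all $P\in\ca P(X)$.
\end{claim}
\begin{claimproof}
Let $P$ be a nontrivial idempotent and $Q$ an idempotent commuting with $P$. Suppose that exactly $k$ of the products
$$PQ,\qquad P(I-Q),\qquad(I-P)Q,\qquad(I-P)(I-Q)$$
are nonzero. By Lemma \ref{le:bicommutants}(b), $\{P,Q\}''$ contains exactly $2^{k-1}-1$ classes of nontrivial idempotents. We can achieve $k=4$ if and only if both $P$ and $I-P$ have rank at least two. Hence the class of $P$ contains a rank-one idempotent if and only if no such $Q$ gives seven classes. This property is preserved by $\phi$ and by $\phi^{-1}$.

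A class contains at most one rank-one idempotent. We thus obtain a bijection $\xi:\ca P(X)\to\ca P(Y)$ with $\phi(P)\sim\xi(P)$. Distinct rank-one idempotents commute if and only if they are orthogonal, so Lemma \ref{le:orthogonality} applies to $\xi$.
\end{claimproof}

Put $\psi:=\Theta^{-1}\circ\phi$ and
$$\ca G:=\{A\in\B(X):\psi(A)\sim A\}.$$
We know that $\ca P(X)\subseteq\ca G$, and we must show that $\ca G$ contains all the operators listed in the statement.

\begin{claim}\label{cl:criterion}
If $(A'\cap\ca G)'\subseteq A''$, then $A\in\ca G$.
\end{claim}
\begin{claimproof}
Let $C\in A'\cap\ca G$. From $\psi(C)\sim C$ we also get $C\sim\psi^{-1}(C)$. Since $\psi(A)\lra\psi(C)$ and $\psi^{-1}(A)\lra\psi^{-1}(C)$, both $\psi(A)$ and $\psi^{-1}(A)$ commute with $C$. By the hypothesis,
$$\psi(A)\in A''\qquad\text{and}\qquad\psi^{-1}(A)\in A''.$$
Applying $\psi$ to the second relation gives $A\in\psi(A)''$. Hence $\psi(A)''=A''$.
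\end{claimproof}

\begin{claim}\label{cl:off diagonal}
$\ca G$ contains all idempotents. If $P$ and $Q$ are orthogonal idempotents in $A'$ and $R\in A'$, then $PRQ\in\spn(A'\cap\ca G)$.
\end{claim}
\begin{claimproof}
Let $P$ be an idempotent. The rank-one idempotents in $\B_P$ and $\B_{I-P}$ lie in $P'\cap\ca G$. So $P\in\ca G$ by Lemma \ref{le:bicommutants}(a) and Claim \ref{cl:criterion}. For the second assertion, note that $PRQ$ is the difference of the idempotents $P+PRQ$ and $P$, both of which belong to $A'$.
\end{claimproof}

For the next two claims, let $P_1$ be an idempotent such that $P_1X$ is isomorphic to a complemented subspace of $(I-P_1)X$. Then there are idempotents $P_2,P_3$ (possibly $P_3=0$) such that $P_1,P_2,P_3$ are mutually orthogonal with sum $I$, and there are operators
$$V=P_2VP_1,\qquad W=P_1WP_2,\qquad\text{with}\qquad WV=P_1,\quad VW=P_2.$$

\begin{claim}\label{cl:double}
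For every $C\in\B_{P_1}$, the operator $D:=C+VCW$ belongs to $\ca G$.
\end{claim}
\begin{claimproof}
The commutant $D'$ contains $P_1$, $P_2$, $V$, $W$ and $\B_{P_3}$. Let $S\in(D'\cap\ca G)'$ and $R\in D'$. By Claim \ref{cl:off diagonal}, $S$ commutes with every element of $D'\cap P_i\B(X)P_j$ for $i\ne j$. In particular, it commutes with the off-diagonal blocks $P_iRP_j$. The blocks
$$P_1RP_1=(P_1RP_1W)V\qquad\text{and}\qquad P_2RP_2=(P_2RP_2V)W$$
are products of two such elements, so $S$ commutes with them too. Finally, Lemma \ref{le:bicommutants}(a) gives $SP_3=P_3S\in\C P_3$, so $S$ commutes with $P_3RP_3$. Thus $S\lra R$, and Claim \ref{cl:criterion} applies.
\end{claimproof}

\begin{claim}\label{cl:corner}
$\B_{P_1}\subseteq\ca G$.
\end{claim}
\begin{claimproof}
Let $B\in\B_{P_1}$, $S\in(B'\cap\ca G)'$ and $R\in B'$. The commutant $B'$ contains $P_1$ and $\B_{I-P_1}$. By Claim \ref{cl:off diagonal} and Lemma \ref{le:bicommutants}(a), $S$ commutes with $P_1$ and with
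$$P_1R(I-P_1),\qquad(I-P_1)RP_1,\qquad(I-P_1)R(I-P_1).$$
The remaining block $C:=P_1RP_1$ commutes with $B$, and $VCW\perp B$. By Claim \ref{cl:double}, $D:=C+VCW$ lies in $B'\cap\ca G$. Hence $S$ commutes with $P_1D=C$. So $S\lra R$, and Claim \ref{cl:criterion} gives $B\in\ca G$.
\end{claimproof}

Every finite-rank operator lies in the corner of a finite-rank idempotent. Since $X$ is infinite-dimensional, Claim \ref{cl:corner} applies to that idempotent. So $\ca G$ contains all finite-rank operators.

Finally, suppose that $A$ commutes with a halving idempotent $P$, and let $R\in A'$. All four blocks of $R$ with respect to $P$ lie in $A'$. The diagonal blocks belong to $\ca G$ by Claim \ref{cl:corner}, applied to $P$ and to $I-P$. The off-diagonal blocks belong to $\spn(A'\cap\ca G)$ by Claim \ref{cl:off diagonal}. Hence $A'=\spn(A'\cap\ca G)$, and $A\in\ca G$ by Claim \ref{cl:criterion}.
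\end{proof}

Recall that the \emph{commuting graph} of $\B(X)$ has the nonscalar operators as vertices, and that two distinct vertices are joined when they commute.

\begin{corollary}\label{cor:graph}
Let $X$ and $Y$ be infinite-dimensional complex Banach spaces. The commuting graphs of $\B(X)$ and $\B(Y)$ are isomorphic if and only if $Y$ is linearly or conjugate-linearly homeomorphic to $X$, or $X$ is reflexive and $Y$ is linearly or conjugate-linearly homeomorphic to $X^*$. In particular, the commuting graph determines the dimension of an infinite-dimensional Hilbert space.
\end{corollary}
\begin{proof}
A graph isomorphism, extended by $\lambda I\mapsto\lambda I$, is a commutativity isomorphism, so Theorem \ref{thm:Banach} provides a spatial map. Conversely, a spatial map restricts to a graph isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
Let $H$ be an infinite-dimensional complex Hilbert space. Then every continuous commutativity isomorphism $\phi:\B(H)\to\B(Y)$ is standard. Moreover, the following are equivalent:
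\begin{enumerate}[(i)]
\item $H$ is nonseparable.
\item Every commutativity isomorphism $\phi:\B(H)\to\B(Y)$, for any $Y$, is standard.
\end{enumerate}
\end{theorem}
\begin{proof}\phantom{x}

\smallskip

\noindent\fbox{$(i)\implies(ii)$} Let $(e_\gamma)_{\gamma\in\Gamma}$ be an orthonormal basis of $H$ and let $A\in\B(H)$. Join $\gamma,\delta\in\Gamma$ if $\langle Ae_\gamma,e_\delta\rangle\ne0$ or $\langle Ae_\delta,e_\gamma\rangle\ne0$. Each vertex of this graph has countably many neighbours, so each connected component is countable. As $\Gamma$ is uncountable, there are $|\Gamma|$ components. Divide them into two families of cardinality $|\Gamma|$. The coordinate projection associated with one of these families is halving and commutes with $A$. By Theorem \ref{thm:Banach}, $\phi$ is standard.

\smallskip

\noindent\fbox{Continuous maps} By the previous step we may assume that $H$ is separable. Let $\Theta$ be given by Theorem \ref{thm:Banach}. Then $\psi:=\Theta^{-1}\circ\phi$ is a continuous commutativity isomorphism of $\B(H)$.

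\begin{claim}\label{cl:inclusion}
$A'\subseteq\psi(A)'$ for all $A\in\B(H)$.
\end{claim}
\begin{claimproof}
Let $B\in A'$ and let $\ca A$ be the $C^*$-algebra generated by $I$, $A$ and $B$. Its image in the Calkin algebra is nonzero and separable. So $\ca A$ has a unital $*$-representation $\rho$ on a separable Hilbert space that annihilates the compact operators in $\ca A$. Passing to a multiple of $\rho$, we may assume that $H_\rho$ is infinite-dimensional. With $U_n$ as in Theorem \ref{thm:Voiculescu}, put
$$A_n:=U_n^{-1}(A\oplus\rho(A))U_n,\qquad B_n:=U_n^{-1}(B\oplus\rho(B))U_n.$$
Then $A_n\to A$, $B_n\to B$ and $A_n\lra B_n$. Moreover, $A_n$ commutes with the halving projection $U_n^{-1}(I\oplus0)U_n$. Theorem \ref{thm:Banach} gives $\psi(A_n)\sim A_n$, and so $\psi(A_n)\lra B_n$. Letting $n\to\infty$, we obtain $\psi(A)\lra B$.
\end{claimproof}

For the reverse inclusion, let $B\in\psi(A)'$ and write $B=\psi(C)$. Then $C\lra A$, so Claim \ref{cl:inclusion} gives $A\in C'\subseteq\psi(C)'=B'$. Thus $\psi(A)\sim A$ for all $A$, which means that $\phi$ is standard.

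\smallskip

\noindent\fbox{$(ii)\implies(i)$} Suppose that $H$ is separable. Let $A_0$ be as in Theorem \ref{thm:ABKM} and put $\ca C_0:=A_0'$. This algebra is the commutant of each of its nonscalar elements, so it is commutative. It contains no nonzero finite-rank operator, since the commutant of such an operator contains an infinite-dimensional corner.

Fix $R\in\ca P(H)$ and put $S:=I+R$. As $R\notin\ca C_0$, the operator
$$SA_0S^{-1}-A_0=[R,A_0]S^{-1}$$
is nonzero and of finite rank. Hence $SA_0S^{-1}\notin\ca C_0$, and $\ca C_1:=S\ca C_0S^{-1}$ differs from $\ca C_0$. The algebra $\ca C_1$ is also the commutant of each of its nonscalar elements, so $\ca C_0\cap\ca C_1=\C I$. Define
$$\phi:\B(H)\to\B(H),\qquad\phi(A):=\begin{cases}SAS^{-1},&\text{if }A\in\ca C_0\setminus\C I,\\ S^{-1}AS,&\text{if }A\in\ca C_1\setminus\C I,\\ A,&\text{otherwise.}\end{cases}$$
This map interchanges two connected components of the commuting graph by an isomorphism and fixes everything else. So it is a commutativity isomorphism. It fixes every rank-one idempotent.

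Suppose that $\phi$ is standard, with spatial map $\Theta$. For $P\in\ca P(H)$, the operator $\Theta(P)$ is a rank-one idempotent equivalent to $P$, so $\Theta(P)=P$. Take distinct $P,Q\in\ca P(H)$ with the same range. If $\Theta$ were antimultiplicative, we would have $Q=\Theta(PQ)=QP=P$. So $\Theta=T(\cdot)T^{-1}$, where $T$ maps each one-dimensional subspace onto itself. Therefore $T$ is a scalar and $\Theta$ is the identity. But then $\ca C_1=\phi(A_0)'=A_0'=\ca C_0$, a contradiction.
\end{proof}

\section{Examples and final remarks}\label{sec:examples}

For matrices, the relation $B\sim A$ forces $B$ to be a polynomial in $A$. In infinite dimensions the polynomials of Theorem \ref{thm:Semrl} do not suffice, even for homeomorphisms.

\begin{example}
Let $\eta:[0,\infty)\to[0,1]$ be a Lipschitz function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The vector field $A\mapsto\eta(\|A\|)A^2$ on $\B(X)$ is globally Lipschitz, so it generates a flow of homeomorphisms $\phi_t$, $t\in\R$. The field maps each closed subalgebra into itself. Hence
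$$\phi_1(A)\in A''\qquad\text{and}\qquad A=\phi_{-1}(\phi_1(A))\in\phi_1(A)''.$$
Thus $\phi_1(A)\sim A$ for all $A$, and $\phi_1$ is a continuous commutativity isomorphism. For $\|A\|\le\frac12$, solving the differential equation gives $\phi_1(A)=A(I-A)^{-1}$. If this equals $p(A)$ for a polynomial $p$, then the nonzero polynomial $(1-z)p(z)-z$ annihilates $A$. So $\phi_1(A)$ is not a polynomial in $A$ when $\|A\|\le\frac12$ and $A$ is not algebraic.
\end{example}

Theorem \ref{thm:Banach} also gives a complete description for some spaces that are not Hilbert spaces.

\begin{example}
Let $\Gamma$ be uncountable and let $X=c_0(\Gamma)$ or $X=\ell^p(\Gamma)$, where $1<p<\infty$. Each row and each column of the matrix of an operator on $X$ has countable support. The argument for $(i)\implies(ii)$ in Theorem \ref{thm:main} therefore shows that every operator on $X$ commutes with a halving idempotent. Hence every commutativity isomorphism $\B(X)\to\B(Y)$ is standard.
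\end{example}

\begin{remark}
We close with some comments on the hypotheses of Theorem \ref{thm:main}.
\begin{itemize}
\item Continuity cannot be omitted for separable $H$, by the theorem itself. Even so, Theorem \ref{thm:Banach} shows that every commutativity isomorphism has the standard form on all operators that commute with an idempotent of infinite rank and infinite corank.
\item Surjectivity cannot be omitted. The map $\B(H)\to\B(H\oplus H)$, $A\mapsto A\oplus0$, is continuous and injective, and it preserves commutativity in both directions. It is not standard, since it sends $I$ to a nonscalar operator.
\item Preservation of commutativity in both directions is used throughout, by way of \eqref{eq:commutants}. We do not know whether one direction is enough for continuous bijections of $\B(H)$.
\item For separable $H$, the Hilbert space structure enters the continuous case through Theorem \ref{thm:Voiculescu}. The same proof works for any Banach space on which each commuting pair $(A,B)$ is a norm limit of commuting pairs $(A_n,B_n)$ such that $A_n$ commutes with a halving idempotent. We do not know whether continuous commutativity isomorphisms are standard on every Banach space.
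\end{itemize}
\end{remark}

\end{document}
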